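\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{coro}[theor]{Corollary}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\Z{\mathbb{Z}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\F{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\title[Riesz bases and power series distributions]{Riesz bases of reproducing kernels and of exponentials, and the variance of power series distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The reproducing kernel of a radial Fock space is a power series with positive coefficients, and so it carries a family of probability distributions. We determine, in terms of the variance of that family and with no regularity assumption, which radial Fock spaces have a Riesz basis of reproducing kernels. The same approach shows that the Smirnov or Bergman space of a bounded convex domain has an unconditional basis of exponentials only if the domain is a polygon.
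\end{abstract}

\maketitle

\section{Introduction}

A rotation invariant measure $\mu$ in the plane, with unbounded support and finite moments $w_n=\int|z|^{2n}\,d\mu$, determines the \emph{radial Fock space} $\F_\mu$ of entire functions in $L^2(\mu)$. It also determines a power series and a family of random variables,
\begin{equation}\label{eq:family}
f(t)=\sum_{n=0}^\infty\frac{t^n}{w_n},\qquad \P(X_t=n)=\frac{t^n}{w_nf(t)},\quad\text{for $t>0$ and $n\ge0$}.
\end{equation}
The reproducing kernel of $\F_\mu$ at $\lambda$ is $f(z\bar\lambda)$, and $(X_t)$ is the \emph{Khinchin family} of $f$.

This paper is concerned with the following problem: \emph{for which measures $\mu$ does $\F_\mu$ have a Riesz basis of normalized reproducing kernels?} Equivalently, when does $\F_\mu$ have a sequence of points which is both sampling and interpolating?

The classical Fock space has no such basis, by Seip~\cite{Seip}, and neither do the spaces with regular and rapidly decreasing weights of Borichev, Dhuez and Kellay~\cite{BDK}. Borichev and Lyubarskii~\cite{BL} found bases for the weights $\exp(-2(\ln^+|z|)^\alpha)$ with $1<\alpha\le2$, and showed that $\alpha=2$ is the threshold among regular weights. Baranov, Belov and Borichev~\cite{BBB} described the radial Fock spaces which are de Branges spaces; these have bases at real points. The results closest to ours are due to Isaev and Yulmukhametov, who gave a general sufficient condition in~\cite{IY21} and a criterion for regular weights in~\cite{IY23}. To the best of our knowledge, the problem was open for general $\mu$.

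Our starting point is the idea, which comes from Rosenbloom~\cite{Rosenbloom} and is developed by Cant\'on, Fern\'andez, Fern\'andez and Maci\'a in~\cite{CFFM}, of reading function theory from the spread of the integer valued variables $X_t$, and in particular from their variance $\sigma_f^2(t)$. It leads to a complete answer. We show in Theorem~\ref{teor:radial} that $\F_\mu$ has a Riesz basis of normalized reproducing kernels if and only if
\[
\sup_{R>0}\ \int_{R\le|z|\le2R}\frac{f(|z|^2)}{1+\sigma_f(|z|^2)}\,d\mu(z)<+\infty .
\]
This happens exactly when, up to an equivalent norm, $\mu$ lives on circles whose radii form a finite union of lacunary sequences. The circles, and the points of the basis, are selected by following the mode of $X_t$. In particular, see Corollary~\ref{cor:variance}, there is a basis if $\sigma_f$ is bounded, and there is none if $\sigma_f(t)\to\infty$.

Necessity rests on a general obstruction, Proposition~\ref{prop:obstruction}, which is the main new tool of the paper. In Section~\ref{section:exponentials} we apply it to two older problems, in which the Khinchin family is replaced by the exponential tilts of a measure.

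Levin and Lyubarskii~\cite{LL} constructed in 1975 unconditional bases of exponentials in the Smirnov space of any convex polygon, and Isaev~\cite{Isaev} did the same for the Bergman space. Nonexistence has been proved under hypotheses of nonvanishing curvature; see Lutsenko~\cite{Lutsenko}, Lyubarskii and Seip~\cite{LS}, and Isaev and Yulmukhametov~\cite{IY07}, where one boundary point of nonzero curvature suffices in the Bergman case. We prove in Theorem~\ref{teor:convex} that, for both spaces, polygons are the only bounded convex domains with such a basis. Theorem~\ref{teor:interval} settles the corresponding question for log-concave weights on an interval.

We close, in Section~\ref{section:questions}, with a few questions.

\medskip

\noindent\textbf{Notation}. We write $\E$ for expectation and $\P$ for probability. The letters $c$ and $C$ stand for positive constants which may change from line to line, and $a\asymp b$ means that $ca\le b\le Ca$. The closed disk of centre $z$ and radius $r$ is $\D(z,r)$, and $|\Gamma|$ is the length of $\Gamma$. For $F$ entire and $x\in\R$, we denote by $\|F\|_x$ the quadratic mean of $F$ on the circle $|z|=e^x$. An increasing sequence of real numbers is \emph{sparse} if the number of its terms in intervals of length $1$ is uniformly bounded.

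\section{Radial Fock spaces and their Khinchin families}\label{section:families}

Let $\mu$ be a positive measure as in the introduction. For $F(z)=\sum c_nz^n$, we have
\[
\|F\|^2=\int|F|^2\,d\mu=\sum_{n=0}^\infty|c_n|^2w_n .
\]
Since the support of $\mu$ is unbounded, $w_n^{1/n}\to\infty$. Hence $\F_\mu$ is a Hilbert space with orthonormal basis $e_n(z)=z^n/\sqrt{w_n}$, and the series $f$ in \eqref{eq:family} is entire. The space and the family are linked by
\begin{equation}\label{eq:link}
|e_n(z)|^2=f(t)\,\P(X_t=n),\quad\text{for $t=|z|^2>0$}.
\end{equation}
The mean and the variance of $X_t$ are, see Section 2 of~\cite{CFFM},
\begin{equation}\label{eq:mean variance}
m_f(t)=\frac{tf'(t)}{f(t)}\quad\text{and}\quad\sigma_f^2(t)=t\,m_f'(t).
\end{equation}

The basic example is the classical Fock space, with $d\mu=\pi^{-1}e^{-|z|^2}\,dx\,dy$. There $f(t)=e^t$, the variable $X_t$ is Poisson, and $\sigma_f^2(t)=t$.

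\subsection{Mode and variance}

By Cauchy--Schwarz, $w_n^2\le w_{n-1}w_{n+1}$, so each $X_t$ has a log-concave mass function. Let
\[
q(t)=\max_{n\ge0}\P(X_t=n).
\]
An integer at which the maximum is attained is a \emph{mode} of $X_t$.

\begin{lemma}\label{lema:mode}
For any $t>0$ and any mode $\nu$ of $X_t$, we have, with absolute constants,
\[
q(t)\asymp\frac1{1+\sigma_f(t)}\quad\text{and}\quad|m_f(t)-\nu|\le C(1+\sigma_f(t)).
\]
\end{lemma}

This is known. The lower bound for $q$ is Rosenbloom's argument in~\cite{Rosenbloom}, and explicit two-sided bounds for $q$ appear in~\cite{BMM}.

\begin{proof}
We omit $t$ and $f$ from the notation. By Chebyshev's inequality, the interval $[m-2\sigma,m+2\sigma]$ has probability at least $3/4$. It contains at most $4\sigma+1$ integers, and so $q\ge c/(1+\sigma)$.

Let $s=\lceil2/q\rceil$. The masses decrease away from $\nu$, so $\P(X=\nu\pm s)\le1/s\le q/2$. By log-concavity, $\P(X=\nu\pm j)\le q\,2^{-\lfloor j/s\rfloor}$, for $j\ge0$. Therefore
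\[
\sigma^2+(m-\nu)^2=\E\big((X-\nu)^2\big)\le Cqs^3\le C/q^2 .
\]
Since $q\le1$, both statements follow.
\end{proof}

\subsection{Milestones of the family}

We use the variable $x$ given by $t=e^{2x}$, and write
\[
u(n)=\tfrac12\ln w_n,\qquad\phi(x)=\max_{n\ge0}\,(nx-u(n)),\qquad\delta(x,n)=\phi(x)+u(n)-nx\ge0 .
\]
Thus $\delta$ measures how unlikely a value is, compared with the mode:
\begin{equation}\label{eq:delta}
\P(X_t=n)=q(t)\,e^{-2\delta(x,n)},\qquad f(t)\,q(t)=e^{2\phi(x)}.
\end{equation}

The function $\delta$ is convex in each variable, and tends to $+\infty$ when either variable tends to $+\infty$ with the other one fixed. Every $n$ is a mode at some $x$, for instance at $x=u(n+1)-u(n)$. If $x<x'$, no mode at $x$ exceeds a mode at $x'$. Outside a discrete set of $x$ there is a unique mode $\nu(x)$, and
\begin{equation}\label{eq:slope}
\partial_x\delta(x,n)=\nu(x)-n.
\end{equation}

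\begin{defin}\label{def:milestones}
Let $M_0=0$. Given $M_{k-1}$, let $x_k$ be the largest $x$ with $\delta(x,M_{k-1})=3$, let $\nu_k$ be the largest mode at $x_k$, and let $M_k$ be the least integer $n>\nu_k$ with $\delta(x_k,n)>3$. We call $x_1,x_2,\dots$ the \emph{milestones} of the family.
\end{defin}

\begin{lemma}\label{lema:milestones}
The sequences $(x_k)$ and $(\nu_k)$ increase strictly to $+\infty$, and $\nu_1\ge1$. Moreover,
\begin{enumerate}
\item for each $n\ge0$, there is $k$ with $\delta(x_k,n)\le3$;
\item $\delta(x_k,\nu_{k+1})\ge3$ and $\delta(x_{k+1},\nu_k)\ge3$, for $k\ge1$;
\item $\sum_{k\ge1}e^{-\delta(x,\nu_k)}\le3$, for $x\in\R$;
\item $\delta(x,\nu_k)\ge\dist(x,[x_{k-1},x_{k+1}])$, for $x\in\R$ and $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integer $M_{k-1}$ is a mode at some point to the left of $x_k$, and it is not a mode at $x_k$. Hence $M_{k-1}<\nu_k<M_k$. So $(\nu_k)$ increases strictly, and then $(x_k)$ increases strictly and is unbounded.

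By convexity in $n$, we have $\delta(x_k,n)\le3$ for $M_{k-1}\le n<M_k$, which gives (1). As $\nu_k<M_k<\nu_{k+1}$, convexity also gives (2):
\[
\delta(x_k,\nu_{k+1})\ge\delta(x_k,M_k)>3\quad\text{and}\quad\delta(x_{k+1},\nu_k)\ge\delta(x_{k+1},M_k)=3.
\]

For $i\ge k$, the increment of $\delta(\cdot,\nu_k)$ over $[x_i,x_{i+1}]$ is, by \eqref{eq:slope}, at least that of $\delta(\cdot,\nu_i)$, which is at least $3$ by (2). Thus $\delta(x,\nu_k)\ge3j$ if $x\ge x_{k+j}$. In the same way, $\delta(x,\nu_k)\ge3j$ if $x\le x_{k-j}$. The sum in (3) is then at most $2\sum_{j\ge0}e^{-3j}<3$.

Finally, $\delta(\cdot,\nu_k)$ has slope at least $1$ to the right of $x_{k+1}$, and at most $-1$ to the left of $x_{k-1}$. This gives (4).
\end{proof}

\section{An obstruction to Riesz bases of reproducing kernels}\label{section:obstruction}

In this section, $H$ is a Hilbert space of entire functions with bounded point evaluations and with the \emph{division property}: if $F\in H$ and $F(\zeta)=0$, then $F(z)/(z-\zeta)$ is in $H$. The spaces $\F_\mu$ have this property, because $\mu$ is finite.

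Let $k_\lambda$ be the reproducing kernel at $\lambda$, divided by its norm. We say that $(k_\lambda)_{\lambda\in\Lambda}$ is a \emph{Riesz basis with constant $A$} if it is complete and
\begin{equation}\label{eq:Riesz}
\frac1A\sum|c_\lambda|^2\le\Big\|\sum c_\lambda k_\lambda\Big\|^2\le A\sum|c_\lambda|^2 .
\end{equation}

We will see that, if such a basis exists, then in each disk two fixed functions control the whole unit ball of $H$ along every long circle or segment.

\begin{prop}\label{prop:obstruction}
Assume that $H$ has a Riesz basis of normalized reproducing kernels with constant $A$. For each $R>0$ there are $F_1,F_2\in H$, with $\|F_1\|^2+\|F_2\|^2\le1$, such that
\begin{equation}\label{eq:obstruction}
|\Gamma|\,\min_\Gamma\big(p\,|F|^2\big)\le CA^2\,\|F\|^2\int_\Gamma p\,\big(|F_1|^2+|F_2|^2\big)\,|dz|
\end{equation}
for every $F\in H$, every circle or segment $\Gamma\subset\D(0,R)$ with $|\Gamma|\ge R/2$, and every positive continuous function $p$ on $\Gamma$. The constant $C$ is absolute.
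\end{prop}

The proof starts from the standard representation of $H$ by Cauchy sums, as in~\cite{BMS} or~\cite{BL}, and the choice of $F_1$ and $F_2$ imitates the usual test of an $A_2$ condition. We combine these with the following classical estimate.

\begin{lemma}[Kolmogorov]\label{lema:weak}
There is an absolute constant $C_0$ such that, for any finite sum $S(z)=\sum_j\alpha_j/(z-\zeta_j)$ with $\alpha_j,\zeta_j\in\C$, and any circle or line $\Gamma$,
\[
\big|\{z\in\Gamma:|S(z)|>s\}\big|\le\frac{C_0}s\sum_j|\alpha_j|,\quad\text{for $s>0$}.
\]
\end{lemma}

\begin{proof}
Kolmogorov's inequality, see Section III.2 of~\cite{Garnett}, says that if $\Phi$ is holomorphic with positive real part in the open unit disk and $\Phi(0)>0$, then the subset of the unit circle where $|\Phi|>s$ has length at most $C\Phi(0)/s$.

The statement is invariant under similarities, so for circles we may take $\Gamma$ to be the unit circle. Splitting $S$ into eight sums, we may assume that all $\alpha_j>0$, and that either all $|\zeta_j|\ge1$ or all $|\zeta_j|<1$. Let $a=\sum\alpha_j$. We may also assume that $s>2a$. In the first case, apply Kolmogorov's inequality to $a-zS(z)=\sum\alpha_j/(1-z/\zeta_j)$. In the second, apply it to $zS(z)=\sum\alpha_j/(1-\zeta_j/z)$, as a function of $1/z$.

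For a line, use tangent circles whose radii tend to infinity, and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:obstruction}}]
Let $(g_\lambda)_{\lambda\in\Lambda}$ be the basis biorthogonal to $(k_\lambda)_{\lambda\in\Lambda}$. It also satisfies \eqref{eq:Riesz}, and the functions of $H$ which vanish on $\Lambda\setminus\{\lambda\}$ are the multiples of $g_\lambda$.

Fix $\lambda_0\in\Lambda$ and let $G=(z-\lambda_0)g_{\lambda_0}$. This nonzero entire function vanishes on $\Lambda$, so $\Lambda$ has finitely many points in each disk. For $\lambda\in\Lambda\setminus\{\lambda_0\}$, the function
\[
\frac G{z-\lambda}=g_{\lambda_0}+(\lambda-\lambda_0)\,\frac{g_{\lambda_0}}{z-\lambda}
\]
is in $H$ and vanishes on $\Lambda\setminus\{\lambda\}$. Hence there are numbers $b_\lambda\ne0$ such that
\[
g_\lambda(z)=b_\lambda\,\frac{G(z)}{z-\lambda},\quad\text{for all $\lambda\in\Lambda$}.
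\]
Evaluation at $z$ is bounded, so $\sum|g_\lambda(z)|^2<+\infty$. Choosing $z$ with $G(z)\neq0$, we see that $\sum|b_\lambda|^2/(R^2+|\lambda|^2)$ converges. We multiply $G$ by a constant, and divide the $b_\lambda$ by it, so that
\begin{equation}\label{eq:normalization}
\sum_{\lambda\in\Lambda}\frac{|b_\lambda|^2}{R^2+|\lambda|^2}=1.
\end{equation}

Define
\[
F_1=\frac1{\sqrt A}\sum_{\lambda\in\Lambda}\frac{R\,\bar b_\lambda}{R^2+|\lambda|^2}\,g_\lambda
\quad\text{and}\quad
F_2=\frac1{\sqrt A}\sum_{\lambda\in\Lambda}\frac{\lambda\,\bar b_\lambda}{R^2+|\lambda|^2}\,g_\lambda .
\]
By \eqref{eq:Riesz} and \eqref{eq:normalization}, we have $\|F_1\|^2+\|F_2\|^2\le1$. Since $(z-\lambda)g_\lambda=b_\lambda G$, we also have $(z/R)F_1-F_2=G/\sqrt A$. Therefore
\begin{equation}\label{eq:G bound}
|G|^2\le2A\,\big(|F_1|^2+|F_2|^2\big)\quad\text{in $\D(0,R)$}.
\end{equation}

Now let $F=\sum c_\lambda g_\lambda$ have norm $1$, so that $\sum|c_\lambda|^2\le A$. For $z\notin\Lambda$,
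\[
F(z)=G(z)\bigg(\sum_{|\lambda|\le2R}\frac{c_\lambda b_\lambda}{z-\lambda}+\sum_{|\lambda|>2R}\frac{c_\lambda b_\lambda}{z-\lambda}\bigg).
\]
If $|z|\le R$ and $|\lambda|>2R$, then $|z-\lambda|^2\ge(R^2+|\lambda|^2)/5$. By Cauchy--Schwarz and \eqref{eq:normalization}, the second sum is at most $\sqrt{5A}$ in modulus. Similarly, $\sum_{|\lambda|\le2R}|c_\lambda b_\lambda|\le\sqrt{5A}\,R$. By Lemma~\ref{lema:weak}, the modulus of the first sum exceeds $4C_0\sqrt{5A}$ only on a subset of $\Gamma$ of length at most $R/4\le|\Gamma|/2$.

Together with \eqref{eq:G bound}, this gives $|F|^2\le CA^2(|F_1|^2+|F_2|^2)$ on a subset of $\Gamma$ of length at least $|\Gamma|/2$. Multiplying by $p$ and integrating over that subset, we obtain \eqref{eq:obstruction}.
\end{proof}

\section{Riesz bases in radial Fock spaces}\label{section:radial}

We can now decide which radial Fock spaces have a basis of kernels.

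\begin{theor}\label{teor:radial}
Let $\mu$ be a positive rotation invariant measure in $\C$ with finite moments and unbounded support, and let $f$ be given by \eqref{eq:family}. The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $\F_\mu$ has a Riesz basis of normalized reproducing kernels.
\item[\textup{(b)}] $\displaystyle\sup_{R>0}\int_{R\le|z|\le2R}\frac{f(|z|^2)}{1+\sigma_f(|z|^2)}\,d\mu(z)<+\infty$.
\item[\textup{(c)}] The milestones of the Khinchin family of $f$ form a sparse sequence.
\item[\textup{(d)}] There are a sparse sequence $(y_k)_{k\ge1}$ and numbers $\mu_k>0$ such that $\|F\|^2\asymp\sum_k\mu_k\|F\|_{y_k}^2$, for all entire functions $F$.
\end{enumerate}
\end{theor}

For the Poisson family, the integral in (b) is comparable to $R$ for large $R$, and we recover the fact that the classical Fock space has no such basis. On the other hand, (d) holds whenever $\mu$ lives on the circles $|z|=2^k$, $k\ge1$, whatever their masses.

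We prove first that (a) $\Rightarrow$ (b) $\Rightarrow$ (c), then that (c) implies (d) and (a), and finally that (d) $\Rightarrow$ (a).

\subsection{From the basis to the milestones}

\begin{proof}[Proof of \textup{(a)} $\Rightarrow$ \textup{(b)}]
Take $F_1$ and $F_2$ from Proposition~\ref{prop:obstruction} for the radius $2R$. Apply \eqref{eq:obstruction} with $p=1$ and $F=e_n$, on a circle $|z|=r$ with $R\le r\le2R$. Maximizing over $n$ and using \eqref{eq:link}, we get
\[
f(r^2)\,q(r^2)\le CA^2\big(\|F_1\|_{\ln r}^2+\|F_2\|_{\ln r}^2\big).
\]
The functions $F_1$ and $F_2$ do not depend on $r$, and $\mu$ is rotation invariant. Thus
\[
\int_{R\le|z|\le2R}f(|z|^2)\,q(|z|^2)\,d\mu(z)\le CA^2,
\]
and (b) follows from Lemma~\ref{lema:mode}.
\end{proof}

\begin{proof}[Proof of \textup{(b)} $\Rightarrow$ \textup{(c)}]
Let $\beta$ be the measure on $\R$ which is the image under $z\mapsto\ln|z|$ of $f(|z|^2)q(|z|^2)\,d\mu(z)$, restricted to $z\ne0$. By (b) and Lemma~\ref{lema:mode}, intervals of length $1$ have uniformly bounded $\beta$-measure. Since $e_{\nu_k}$ has norm $1$ and vanishes at $0$, formulas \eqref{eq:link} and \eqref{eq:delta} give
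\begin{equation}\label{eq:mass one}
\int_\R e^{-2\delta(x,\nu_k)}\,d\beta(x)=1,\quad\text{for $k\ge1$}.
\end{equation}

Suppose that an interval $J$ of length $1$ contains $M\ge3$ milestones. Add \eqref{eq:mass one} over the $M-2$ indices $k$ with $x_{k-1},x_{k+1}\in J$. By parts (3) and (4) of Lemma~\ref{lema:milestones},
\[
M-2\le3\int_\R e^{-\dist(x,J)}\,d\beta(x)\le C,
\]
with $C$ independent of $J$.
\end{proof}

\subsection{From the milestones to the circles}\label{section:circles}

We now assign a block of consecutive integers to each milestone. Write $\Delta_k=x_{k+1}-x_k$ and $\theta_k=\frac12\min\{1,\Delta_k\}$. Every closed interval of length $1$ contains a point at distance at least $\theta_k$ from $\Delta_k\Z$. So we may choose numbers $a_k$, one after another, with
\begin{equation}\label{eq:ak}
|a_k-\phi(x_k)|\le\tfrac12\quad\text{and}\quad\dist(a_{k+1}-a_k,\Delta_k\Z)\ge\theta_k .
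\end{equation}
Let $\ell_k(n)=nx_k-a_k$ and $\xi_k=(a_{k+1}-a_k)/\Delta_k$. Then $\xi_k$ is not an integer, and
\begin{equation}\label{eq:lines}
\ell_{k+1}(n)-\ell_k(n)=(n-\xi_k)\,\Delta_k .
\end{equation}
Since $\ell_k(n)$ differs from $u(n)-\delta(x_k,n)$ by at most $1/2$, part (2) of Lemma~\ref{lema:milestones} gives
\begin{equation}\label{eq:margins}
(\xi_k-\nu_k)\,\Delta_k\ge2\quad\text{and}\quad(\nu_{k+1}-\xi_k)\,\Delta_k\ge2 .
\end{equation}

Let $N_0=0$, $N_k=\lceil\xi_k\rceil$ and $d_k=N_k-N_{k-1}$. By \eqref{eq:margins}, we have $N_{k-1}\le\nu_k<N_k$. Hence $d_k\ge1$, $d_k\ge\xi_k-\nu_k$ and $d_{k+1}\ge\nu_{k+1}-\xi_k$, so that
\begin{equation}\label{eq:separation}
d_k\Delta_k\ge2\quad\text{and}\quad d_{k+1}\Delta_k\ge2 .
\end{equation}

Define $v(n)=\max_k\ell_k(n)$. By \eqref{eq:lines}, $v(n)=\ell_k(n)$ for $N_{k-1}\le n<N_k$. By part (1) of Lemma~\ref{lema:milestones}, $|v(n)-u(n)|\le7/2$, and thus
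\begin{equation}\label{eq:v}
w_n\asymp e^{2v(n)}.
\end{equation}

\begin{lemma}\label{lema:Schur}
Let $\omega_k(n)=e^{\ell_k(n)-v(n)}$. For each $n$, we have $\sum_k\omega_k(n)\le4$. For each $k$, the sum of $\omega_k(n)$ over the $n\ge0$ in any residue class modulo $d_k$ is at most $4$.
\end{lemma}

\begin{proof}
Note that $\omega_k(n)\le1$, and that $1+2/(1-e^{-2})<4$.

Let $N_{l-1}\le n<N_l$. If $k>l$, then $n<\nu_k$, so $\ell_{k+1}(n)\le\ell_k(n)-2$, by \eqref{eq:lines} and \eqref{eq:margins}. If $2\le k<l$, then $n>\nu_k$, so $\ell_{k-1}(n)\le\ell_k(n)-2$. This gives the first bound.

By \eqref{eq:lines} and \eqref{eq:separation}, we have $\omega_k(n)\le e^{-2j/d_k}$ both for $n=N_k+j$ and for $n=N_{k-1}-1-j$, with $j\ge0$. Each residue class meets $[N_{k-1},N_k)$ once, and the second bound follows.
\end{proof}

By \eqref{eq:v} and Lemma~\ref{lema:Schur}, $w_n\asymp\sum_ke^{2\ell_k(n)}$. This means that
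\begin{equation}\label{eq:norm circles}
\|F\|^2\asymp\sum_{k\ge1}e^{-2a_k}\|F\|_{x_k}^2,\quad\text{for all entire $F$}.
\end{equation}
In particular, (c) implies (d).

\subsection{Construction of the basis}

As is customary in radial spaces, see for instance~\cite{BDK}, we use equally spaced points on circles. Let
\[
r_k=e^{x_k},\qquad\Lambda_k=\{\lambda\in\C:\lambda^{d_k}=r_k^{d_k}\},\qquad\Lambda=\bigcup_{k\ge1}\Lambda_k .
\]

\begin{proof}[Proof of \textup{(c)} $\Rightarrow$ \textup{(a)}]
Define $(TF)_\lambda=e^{-a_k}d_k^{-1/2}F(\lambda)$, for $\lambda\in\Lambda_k$. We show that $T$ is an isomorphism from $\F_\mu$ onto $\ell^2(\Lambda)$. Then $T^*$ maps the canonical basis of $\ell^2(\Lambda)$ onto a Riesz basis made of multiples of reproducing kernels, and (a) follows.

\smallskip

(i) \emph{$T$ is bounded.} Let $F=\sum c_nz^n$. By the discrete Parseval identity, Cauchy--Schwarz, Lemma~\ref{lema:Schur} and \eqref{eq:v},
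\begin{align*}
\|TF\|^2&=\sum_k\sum_{j=0}^{d_k-1}\Big|\sum_{n\equiv j\ (\mathrm{mod}\ d_k)}c_n\,e^{v(n)}\omega_k(n)\Big|^2\\
&\le4\sum_k\sum_n|c_n|^2e^{2v(n)}\omega_k(n)\le C\|F\|^2 .
\end{align*}

(ii) \emph{The generating function.} By sparseness, $\sum_ie^{-|x-x_i|}\le C$ for all $x\in\R$. So
\[
G(z)=\prod_{i\ge1}\big(1-(z/r_i)^{d_i}\big)
\]
is entire, and its zeros are simple and form the set $\Lambda$. Let $G_k$ be the same product with the $k$-th factor removed, and let $\psi(x)=\sum_id_i(x-x_i)^+$.

On $|z|=e^x$, the modulus of the $i$-th factor lies between the two numbers $e^{d_i(x-x_i)^+}(1\pm e^{-d_i|x-x_i|})$. By \eqref{eq:separation}, we have $d_i|x-x_i|\ge1$ when $x=x_k$ and $i\ne k$, and also when $x$ is the midpoint $\bar x_k$ of $[x_k,x_{k+1}]$ and $i$ is arbitrary. Therefore
\begin{align}
|G_k(z)|&\le C\,e^{\psi(x)-d_k(x-x_k)^+},&&\text{if $|z|=e^x$},\label{eq:G upper}\\
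|G_k(z)|&\ge c\,e^{\psi(x_k)},&&\text{if $|z|=r_k$},\label{eq:G lower}\\
|G(z)|&\ge c\,e^{\psi(\bar x_k)},&&\text{if $|z|=e^{\bar x_k}$}.\label{eq:G middle}
\end{align}

Let $\gamma_k=\psi(x_k)-a_k$. The slope of $\psi$ on $[x_k,x_{k+1}]$ is $N_k$, so $\gamma_{k+1}-\gamma_k=(N_k-\xi_k)\Delta_k$. The second condition in \eqref{eq:ak} now gives
\[
\theta_k\le\gamma_{k+1}-\gamma_k\le\Delta_k-\theta_k .
\]
If closed intervals of length $1$ contain at most $B$ milestones, then any $B$ consecutive $\theta_i$ add up to at least $1/2$. We conclude that $\gamma_k\to+\infty$, and that
\begin{equation}\label{eq:decay}
\gamma_l-\gamma_k-(x_l-x_k)^+\le-\tfrac12\big\lfloor|l-k|/B\big\rfloor,\quad\text{for all $k,l\ge1$}.
\end{equation}

(iii) \emph{$T$ is onto.} Let $y\in\ell^2(\Lambda)$ have finite support, and let $Y_k$ be the norm of its restriction to $\Lambda_k$. Let $P_k$ be the polynomial of degree less than $d_k$ such that
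\[
G_k(\lambda)P_k(\lambda)=e^{a_k}d_k^{1/2}y_\lambda,\quad\text{for $\lambda\in\Lambda_k$}.
\]
By the discrete Parseval identity and \eqref{eq:G lower}, $\|P_k\|_{x_k}\le Ce^{-\gamma_k}Y_k$. Because of the bound on the degree, $\|P_k\|_{x_l}\le e^{(d_k-1)(x_l-x_k)^+}\|P_k\|_{x_k}$. Using \eqref{eq:G upper} and \eqref{eq:decay}, we obtain
\[
e^{-a_l}\|G_kP_k\|_{x_l}\le C\,e^{\gamma_l-\gamma_k-(x_l-x_k)^+}\,Y_k\le C\,e^{-|l-k|/(2B)}\,Y_k .
\]
By \eqref{eq:norm circles} and Young's inequality for convolutions, $F=\sum_kG_kP_k$ satisfies $\|F\|\le C\|y\|$. Moreover $TF=y$, since $G_k$ vanishes on $\Lambda\setminus\Lambda_k$. The map $y\mapsto F$ is linear, so it extends to a bounded right inverse of $T$.

\smallskip

(iv) \emph{$T$ is injective.} If $TF=0$, then $F/G$ is entire. By Cauchy--Schwarz and \eqref{eq:norm circles},
\[
\|F\|_{\bar x_k}^2\le\|F\|_{x_k}\|F\|_{x_{k+1}}\le C\,e^{a_k+a_{k+1}}\|F\|^2 .
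\]
So \eqref{eq:G middle} gives $\|F/G\|_{\bar x_k}^2\le Ce^{-\gamma_k-\gamma_{k+1}}\|F\|^2$, which tends to $0$ as $k\to\infty$. Hence $F=0$.
\end{proof}

\begin{proof}[Proof of \textup{(d)} $\Rightarrow$ \textup{(a)}]
Let $\mu'$ be the rotation invariant measure with mass $\mu_k$ on the circle $|z|=e^{y_k}$, and let $w_n'$ be its moments. For each $k$, we have $\mu_k\max_n(e^{2ny_k}/w_n')\le1$. By sparseness, \eqref{eq:link} and Lemma~\ref{lema:mode}, $\mu'$ satisfies (b), and therefore (a).

Property (a) says that some weighted restriction map is an isomorphism onto $\ell^2$. It is thus unaffected by passing to an equivalent norm, and it holds for $\mu$ as well. This completes the proof of Theorem~\ref{teor:radial}.
\end{proof}

\subsection{Growth of the variance and existence of bases}

Often the size of $\sigma_f$ alone is decisive.

\begin{coro}\label{cor:variance}
Let $\mu$ and $f$ be as in Theorem \textup{\ref{teor:radial}}.
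\begin{enumerate}
\item If $\sup_{t>0}\sigma_f(t)<+\infty$, then $\F_\mu$ has a Riesz basis of normalized reproducing kernels.
\item If $\F_\mu$ has such a basis, then $\sup_{t>0}\min_{t\le s\le2t}\sigma_f(s)<+\infty$.
\end{enumerate}
\end{coro}

Part (1) is, in substance, the sufficient condition of~\cite{IY21}. Part (2) rules out bases whenever $\sigma_f(t)\to\infty$, however slowly or irregularly. See Section~3.3 of~\cite{CFFM} for a discussion of entire functions with bounded variance.

\begin{proof}
If $\sigma_f$ is bounded, then $x\mapsto m_f(e^{2x})$ is Lipschitz, by \eqref{eq:mean variance}. Lemma~\ref{lema:mode} gives, for $l>k$,
\[
l-k\le\nu_l-\nu_k\le C\,(1+x_l-x_k).
\]
So the milestones are sparse, and (1) follows.

For (2), it is enough to consider large $t$. As the milestones are sparse, there is $\eta>0$ such that $[t,2t]$ contains a point $s=e^{2x}$ with $x_k+\eta\le x\le x_{k+1}-\eta$, for some $k$. The sequence $nx-v(n)$ increases by at least $\eta$ per step up to $n=N_k-1$, and decreases by at least $\eta$ per step from $n=N_k$ on. By \eqref{eq:v}, $\P(X_s=n)\le Ce^{-2\eta|n-N_k|}$, and so $\sigma_f(s)\le C$.
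\end{proof}

\section{Bases of exponentials}\label{section:exponentials}

Let $\varrho$ be a finite positive measure with compact support in $\C$, and let $X$ be the closed span in $L^2(\varrho)$ of the exponentials $e^{\lambda z}$, with $\lambda\in\C$. The role of the Khinchin family is played here by the tilted measures $|e^{\lambda z}|^2d\varrho(z)$. We will see that a basis cannot exist when these concentrate at too many different places.

For $g\in L^2(\varrho)$, write
\[
\widehat g(\lambda)=\int e^{\lambda z}\,\overline{g(z)}\,d\varrho(z).
\]
The map $g\mapsto\widehat g$ is injective on $X$. Its range, with the norm inherited from $X$, is a Hilbert space $H$ of entire functions, whose reproducing kernel at $\lambda$ is the transform of $e^{\lambda z}$. By projecting onto $X$, we see that $\widehat g\in H$ and $\|\widehat g\|\le\|g\|$, for every $g\in L^2(\varrho)$.

A normalized unconditional basis of a Hilbert space is a Riesz basis, see Lecture~VI of~\cite{Nikolski}. So an unconditional basis of exponentials in $X$ yields a Riesz basis of normalized reproducing kernels in $H$.

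\begin{lemma}\label{lema:division}
Let $J\varphi(z)=\int_0^z\varphi(s)\,ds$. If $\|J\varphi\|\le C\|\varphi\|$ in $L^2(\varrho)$ for all entire functions $\varphi$, then $H$ has the division property.
\end{lemma}

\begin{proof}
For $\zeta\in\C$, the formula $J_\zeta\varphi=e^{\zeta z}J(e^{-\zeta z}\varphi)$ extends to a bounded operator from $X$ to $L^2(\varrho)$. For $\lambda\neq\zeta$, it maps $e^{\lambda z}$ to $(e^{\lambda z}-e^{\zeta z})/(\lambda-\zeta)$. So if $\widehat g(\zeta)=0$, then $\widehat g(\lambda)/(\lambda-\zeta)$ is the transform of $J_\zeta^*g$.
\end{proof}

\subsection{Convex domains}

Let $D$ be a bounded convex domain. The Smirnov space $E^2(D)$ is the closure of the polynomials in $L^2$ of arc length on $\partial D$. The Bergman space $A^2(D)$ consists of the holomorphic functions in $L^2$ of area measure on $D$.

\begin{theor}\label{teor:convex}
Let $D\subset\C$ be a bounded convex domain. If $E^2(D)$ or $A^2(D)$ has an unconditional basis of exponentials $(e^{\lambda z})_{\lambda\in\Lambda}$, then $D$ is a polygon.
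\end{theor}

Conversely, if $D$ is a convex polygon, then both spaces have such bases, by~\cite{LL} and~\cite{Isaev}.

We may assume that $0\in D$. In the Smirnov case, let $\varrho$ be arc length on $\partial D$ and $\alpha=1$. In the Bergman case, let $\varrho$ be area on $D$ and $\alpha=2$. By convexity, for all small $r>0$,
\begin{equation}\label{eq:regular}
\varrho(\D(z,r))\le Cr^\alpha\ \text{ if $z\in\C$},\qquad\varrho(\D(z,r))\ge c\,r^\alpha\ \text{ if $z\in\partial D$}.
\end{equation}
In this subsection, the constants $c$ and $C$ depend only on $D$. For $|\omega|=1$, let $h(\omega)=\max_{z\in\overline D}\Re(\omega z)$.

The next lemma expresses that tilting in the direction $\omega$ only sees the part of $\overline D$ near the supporting line.

\begin{lemma}\label{lema:cap}
Let $|\omega|=1$ and $\eta\ge0$. If $g\in L^2(\varrho)$ vanishes where $\Re(\omega z)>h(\omega)-\eta$, then, for large $R$,
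\[
\int_{R/2}^R|\widehat g(r\omega)|^2\,e^{-2rh(\omega)}\,dr\le CR^{1-\alpha}e^{-R\eta}\,\|g\|^2 .
\]
\end{lemma}

\begin{proof}
Write $\omega z-h(\omega)=-s+\imath y$, with $s$ and $y$ real. For $\varphi$ of norm $1$ in $L^2(R/2,R)$, consider the entire function
\[
\Phi(z)=\int_{R/2}^R\varphi(r)\,e^{r(\omega z-h(\omega))}\,dr .
\]
By duality, it is enough to show that $\int_{\{s\ge\eta\}}|\Phi|^2\,d\varrho\le CR^{1-\alpha}e^{-R\eta}$. We bound $|\Phi(z)|^2$ by its average over $\D(z,1/R)$, and use Fubini's theorem, \eqref{eq:regular} and Plancherel's identity:
\begin{align*}
\int_{\{s\ge\eta\}}|\Phi|^2\,d\varrho&\le CR^{2-\alpha}\int_{\eta-1/R}^\infty\int_\R|\Phi|^2\,dy\,ds\\
&\le CR^{2-\alpha}\int_{R/2}^R|\varphi(r)|^2\,\frac{e^{-2r(\eta-1/R)}}{2r}\,dr\le CR^{1-\alpha}e^{-R\eta}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{teor:convex}}]
By hypothesis, the space in question coincides with $X$, and $H$ has a Riesz basis of normalized reproducing kernels, with some constant $A$.

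We check first that Lemma~\ref{lema:division} applies. In the Smirnov case, the oscillation of $J\varphi$ on $\partial D$ is at most $\int|\varphi|\,d\varrho$. Since $J\varphi(0)=0$, the maximum principle gives $|J\varphi|\le2\int|\varphi|\,d\varrho$ on $\overline D$. In the Bergman case, $J\varphi(z)=z\int_0^1\varphi(\tau z)\,d\tau$, and $\|\varphi(\tau\,\cdot)\|\le C\|\varphi\|$ for $0\le\tau\le1$. This last bound follows from a change of variables if $\tau\ge1/2$, and from the mean value inequality if $\tau\le1/2$.

Let $z_1,\dots,z_M$ be distinct exposed points of $\overline D$. That is, there are unimodular $\omega_j$ such that $z_j$ is the only point of $\overline D$ where $\Re(\omega_jz)=h(\omega_j)$. Fix $\eta>0$ so small that the caps
\[
D_j=\{z\in\overline D:\Re(\omega_jz)>h(\omega_j)-\eta\}
\]
are pairwise disjoint. For large $R$, let $F_1=\widehat{g_1}$ and $F_2=\widehat{g_2}$, with $g_1,g_2\in X$, be the functions of Proposition~\ref{prop:obstruction}.

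Fix $j$. Let $E=\D(z_j,1/(2R))$, and let $F$ be the transform of $\varrho(E)^{-1/2}\mathbf 1_E$, so that $\|F\|\le1$. If $z\in E$ and $|\lambda|\le R$, then $|e^{\lambda(z-z_j)}-1|\le\sqrt e-1<2/3$. Hence, by \eqref{eq:regular},
\[
|F(r\omega_j)|^2\,e^{-2rh(\omega_j)}\ge\varrho(E)/9\ge cR^{-\alpha},\quad\text{for $0\le r\le R$}.
\]
We apply \eqref{eq:obstruction} on the segment from $R\omega_j/2$ to $R\omega_j$, with $p(r\omega_j)=e^{-2rh(\omega_j)}$. To bound the right-hand side, we split $g_1$ and $g_2$ into their parts on $D_j$ and off $D_j$, and use Lemma~\ref{lema:cap} with $0$ and with $\eta$, respectively. After cancelling $R^{1-\alpha}$, we get
\[
1\le CA^2\Big(\int_{D_j}\big(|g_1|^2+|g_2|^2\big)\,d\varrho+e^{-R\eta}\Big).
\]

Adding over $j$ gives $M\le CA^2(1+Me^{-R\eta})$. Letting $R\to\infty$, we obtain
\begin{equation}\label{eq:number of vertices}
M\le CA^2 .
\end{equation}
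So $\overline D$ has finitely many exposed points. By Straszewicz's theorem, a compact convex set in the plane is the closed convex hull of its exposed points, and thus $D$ is a polygon.
\end{proof}

\subsection{Log-concave weights on an interval}

Finally, we consider measures on the real line.

\begin{theor}\label{teor:interval}
Let $U\colon(-1,1)\to\R$ be convex, and let $d\varrho=e^{-U(t)}\,dt$. Then $L^2(\varrho)$ has an unconditional basis of exponentials $(e^{\lambda t})_{\lambda\in\Lambda}$, with $\Lambda\subset\C$, if and only if $U$ is bounded.
\end{theor}

Nonexistence was known for rapidly decaying weights, see~\cite{BMT}, and for particular weights of arbitrarily slow decay, see~\cite{ILY}.

\begin{proof}
If $U$ is bounded, then $(e^{\imath\pi nt})_{n\in\Z}$ is such a basis.

Suppose now that $U$ is unbounded. Being convex, it is bounded below, and by symmetry we may assume that $U(t)\to+\infty$ as $t\uparrow1$. Suppose also that there is a basis, so that $H$ has a Riesz basis of normalized reproducing kernels with some constant $A$.

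For $s$ between $0$ and $t$, convexity gives $U(s)\le\max\{U(0),U(t)\}\le U(t)+C$. Hence $|J\varphi(t)|^2e^{-U(t)}\le C\|\varphi\|^2$, and Lemma~\ref{lema:division} applies.

For $x>0$, let $S_x=\sup_te^{2xt-U(t)}$, and let $W_x(t)=e^{2xt-U(t)}/S_x$. For fixed $x$, $W_x(t)\to0$ as $t\uparrow1$. For fixed $b<1$, $W_x\to0$ uniformly on $(-1,b]$ as $x\to\infty$. So we may choose inductively numbers $0<x_1<x_2<\cdots$ and disjoint intervals $I_1,I_2,\dots$ such that $W_{x_j}\le2^{-j}$ outside $I_j$. Then
\begin{equation}\label{eq:W}
\sum_{j\ge1}W_{x_j}\le2\quad\text{on $(-1,1)$}.
\end{equation}

Fix $M$. Take $R\ge2x_M$ so large that, for each $j\le M$, there is an interval $E_j$ of length $1/R$ on which $W_{x_j}\ge1/2$. Let $F_1=\widehat{g_1}$ and $F_2=\widehat{g_2}$ be the functions of Proposition~\ref{prop:obstruction}.

Let $F$ be the transform of $e^{x_jt}\mathbf 1_{E_j}$, normalized in $L^2(\varrho)$. For $|y|\le R/2$, the argument of $e^{\imath yt}$ varies by at most $1/2$ on $E_j$, and so
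\[
|F(x_j+\imath y)|^2\ge\frac12\int_{E_j}e^{2x_jt}\,d\varrho(t)\ge\frac{S_{x_j}}{4R}\cdot
\]
We apply \eqref{eq:obstruction} with $p=1$ on this vertical segment, and then Plancherel's identity:
\[
S_{x_j}\le CA^2\int_\R\big(|F_1|^2+|F_2|^2\big)(x_j+\imath y)\,dy\le CA^2S_{x_j}\int\big(|g_1|^2+|g_2|^2\big)\,W_{x_j}\,d\varrho .
\]
Dividing by $S_{x_j}$, adding over $j\le M$ and using \eqref{eq:W}, we get $M\le CA^2$, with $C$ absolute. This is impossible, since $M$ is arbitrary.
\end{proof}

\section{Some questions}\label{section:questions}

(1) When the conditions of Theorem~\ref{teor:radial} hold, which sets $\Lambda$ give Riesz bases? For the weight $\exp(-2(\ln^+|z|)^2)$, they are described in~\cite{BDHK}.

\smallskip

(2) In the Smirnov case, the constant in \eqref{eq:number of vertices} is absolute. So any Riesz basis of normalized exponentials on a convex polygon with $M$ vertices has constant $A\ge c\sqrt M$. What is the order of the best constant for the regular polygon?

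\smallskip

(3) Proposition~\ref{prop:obstruction} does not use rotation invariance. Is there a counterpart of Theorem~\ref{teor:radial} for Fock spaces with an arbitrary subharmonic weight?

\end{document}
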